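\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pM}{p_{\mathrm{MMS}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}_{\ge 0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Ordinal Maximin Guarantees for Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest $p$ for which indivisible items can always be divided among $g$ groups of sizes $n_1,\dots,n_g$ so that every agent obtains her $1$-out-of-$p$ maximin share. Manurangsi and Suksompong found this number up to a constant factor, subject to a restriction on $g$ when one group is much larger than the rest. We remove the restriction and determine the leading constant: unless groups of bounded size at least two are numerous, the answer is asymptotic to the root of $\sum_i (en_i)^{-1/p}=g-1$. For $g$ groups of the same size $k$, we show that the answer is $(1+o(1))\gamma_k/\ln\frac{g}{g-1}$ however $gk$ tends to infinity, where $\gamma_k=(1+o(1))\ln k$ is an integrality gap that involves only one group. We also prove that no formula of this type is asymptotically exact for all group sizes.
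\end{abstract}

\section{Introduction}

Many resources are handed to households, teams, or districts rather than to individuals. All members of such a group benefit from what the group receives, yet they may disagree about which items are worth having. A fair division has to be acceptable to each of them.

A standard benchmark for indivisible items is the \emph{maximin share (MMS)} of \citet{Budish11}. An agent's \emph{$1$-out-of-$p$ MMS} is the highest utility $t$ such that she can split the items into $p$ bundles, each worth at least $t$ to her. A larger $p$ gives a weaker demand, so one looks for the least $p$ at which all demands can be met. For $n$ individual agents, the bounds $2n-2$ \citep{AS22} and $4\lceil n/3\rceil$ \citep{AGST24} were recently improved to $n+O(\sqrt{n\log n})$ by \citet{EG26}. The leading constant for individuals is thus equal to $1$.

For groups, multiplicative approximations of the MMS fail already with three agents per group \citep{Suk18}, but \citet{MS24} showed that ordinal ones survive. They proved upper and lower bounds on the least feasible $p$ that are logarithmic in the group sizes. When the sizes are comparable, their bounds differ by a factor of several hundred. When one group dominates, the factor is larger still, and the lower bound requires the number of groups to be at most $(\log n)^{1-\delta}$, where $n$ is the number of agents. Is this requirement necessary? And can the least feasible $p$ be found up to a factor of $1+o(1)$, as it can for individuals?

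\subsection{Our Results}

There are $g\ge2$ groups of sizes $n_1\ge\dots\ge n_g\ge1$, with $n$ agents in total, and utilities are additive and non-negative. Let $\pM=\pM(n_1,\dots,n_g)$ be the least $p$ such that every instance with these sizes has an allocation giving all agents their $1$-out-of-$p$ MMS. Put
\[
\lambda_i=1+\ln n_i,\qquad S=\lambda_2+\dots+\lambda_g,\qquad \beta=\lambda_1/S .
\]
Our first theorem says that the upper bounds of \citet{MS24} have the right order without any assumption on $g$.

\begin{theorem}[Order of magnitude]\label{thm:order}
For all group sizes, with absolute implied constants,
\[
\pM=\Theta\left(\frac{\lambda_1+\dots+\lambda_g}{\ln(2+\beta)}\right).
\]
\end{theorem}

Our main result gives the leading constant. Let $p^*$ be the unique positive solution of
\[
\sum_{i=1}^g\bigl(1-e^{-\lambda_i/p}\bigr)=1,\qquad\text{or equivalently,}\qquad \sum_{i=1}^g(en_i)^{-1/p}=g-1 .
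\]
Asymptotic statements refer to an arbitrary sequence of tuples $(n_1,\dots,n_g)$ with $n\to\infty$. The number of groups may vary along the sequence.

\begin{theorem}[Leading constant]\label{thm:sharp}
Suppose that
\begin{equation}\label{eq:few}
\text{for every fixed $k\ge2$, the number of groups of size $k$ is $o(p^*)$.}\tag{$*$}
\end{equation}
Then $\pM=(1+o(1))p^*$. Condition \eqref{eq:few} holds whenever $g$ is bounded, or the geometric mean of the group sizes tends to infinity, or $\beta\to\infty$. In the last case, $\pM=(1+o(1))\ln n_1/\ln\beta$.
\end{theorem}

For instance, $\pM(k,1)\sim\ln k/\ln\ln k$ and $\pM(k,k,k)\sim\log_{3/2}k$, while $\pM(k^2,k)\sim\log_\varphi k$ for the golden ratio $\varphi$.

To treat many groups of bounded size, we replace $1+\ln k$ by a constant $\gamma_k$ (Definition~\ref{def:gamma}). It measures how much more supply a lottery needs in order to satisfy $k$ agents at once rather than any one of them. We have $\gamma_1=1$ and $\gamma_k\sim\ln k$. Let $p^\gamma$ be defined like $p^*$, with $\gamma_{n_i}$ in place of $\lambda_i$.

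\begin{theorem}[Groups of any size]\label{thm:gamma}
It always holds that $\pM\le(1+o(1))p^\gamma$. If all groups have the same size $k$, bounded or not, then
\[
\pM=(1+o(1))p^\gamma=(1+o(1))\frac{\gamma_k}{\ln\frac{g}{g-1}} .
\]
\end{theorem}

One regime remains in which we obtain only the order of $\pM$, namely when \eqref{eq:few} fails and the sizes are unequal. There, both $p^*$ and $p^\gamma$ can be too large by a constant factor (Theorem~\ref{thm:mixed}), so \eqref{eq:few} cannot be dropped from Theorem~\ref{thm:sharp}. We do not know the numerical value of $\gamma_k$ for any $k\ge2$, but we show that $\gamma_2\ge3/2$ and $\gamma_3\ge11/6$.

\subsection{Additional Related Work}

If every agent has utility $1$ for exactly $p$ items and $0$ for the rest, our problem becomes list coloring of the complete multipartite graph $K_{n_1,\dots,n_g}$. Hence $\pM$ is at least the choice number of this graph. \citet{ERT79} showed that the choice number of $K_{k,k}$ is $(1+o(1))\log_2k$; together with the two-group upper bound of \citet{MS24}, this already gives $\pM(k,k)\sim\log_2k$. \citet{GK06} found the asymptotic choice number when $g$ is fixed and no part is too small, and the equation defining $p^*$ is essentially theirs. For $g$ parts of size $k$, \citet{Alon92,Alon20} proved that the choice number is $(1+o(1))g\ln k$ when both parameters grow, and that its ratio to $g$ converges when $k$ is fixed. These results imply the lower bound of Theorem~\ref{thm:sharp} for the large parts that they cover, and we borrow their use of random lists and of a reserve. They give no upper bound on $\pM$, which can be much larger: the choice number of $K_{k,1}$ is $2$.

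For groups of size one, our upper bound is known, with a better error term, from \citet{EG26}. Our treatment of small groups shares several features with their proof. We sample requests from a lottery, handle valuable items by counting and the others fractionally, and pay for rounding with extra items. However, they first reduce to the case where all agents rank the items identically, and this reduction is unavailable when agents share a bundle. We instead intersect the classes obtained by applying the linear grouping of \citet{FL81} to each member. Our rounding follows the method of \citet{BF81}; \citet{GY25} used a related iterative rounding to obtain approximate proportionality for small groups. Relaxations of envy-freeness and proportionality for groups are also studied by \citet{MS22}, \citet{Dupre26}, and \citet{SSCK26}.

\section{Preliminaries}

Let $M$ be the set of items and $m=|M|$. Agent $a$ has utility $u_a(\ell)\ge0$ for item $\ell$. We write $u_a(x)=\sum_\ell u_a(\ell)x_\ell$ for $x\in\R^M$, and identify a set $T$ with its indicator vector $\ind_T$. A \emph{multiset} is a vector in $\mathbb{Z}_{\ge0}^M$. We put $x(T)=\sum_{\ell\in T}x_\ell$, and compare vectors coordinatewise. A \emph{$q$-random set} contains each item independently with probability $q$.

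\subsection{Ordinal MMS}

An allocation partitions $M$ into one bundle per group, and each agent evaluates the whole bundle of her group. The $1$-out-of-$p$ MMS is non-increasing in $p$. Thus, a single instance in which it cannot be given to everyone shows that $\pM>p$.

Call an agent \emph{$p$-normalized} if she has utility at most $1$ for every item, and utility at least $1$ for each of some $p$ disjoint bundles. A set or multiset \emph{satisfies} an agent if it gives her utility at least $1$. To prove $\pM\le p$, it is enough to satisfy all agents in every instance with $p$-normalized agents. Indeed, if $m<p$, then all shares are zero. Otherwise, an agent with a positive share may divide her utilities by that share and cap them at $1$, and an agent with share zero may be replaced by one who values every item at $1$.

\subsection{Covering Designs}

Our lower bounds use families of sets that no small set can intersect; the complements of such sets give a covering design. The construction is random, as in \citet{Alon92,Alon20} and \citet{GK06}. What matters below is that the threshold $k_0$ does not depend on $p$.

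\begin{lemma}\label{lem:cover}
For every $\eps\in(0,1/2)$ there is $k_0$ with the following property. Let $k\ge k_0$, $p\ge1$ and $C$ be integers with $4/\eps\le C\le e^{\eps\lambda/4}$, where $\lambda=1+\ln k$. Then a set of $Cp$ items has $k$ subsets, not necessarily distinct and each of size at least $p$, such that any set meeting all of them has size at least $(1-\eps)Cp(1-e^{-\lambda/p})$.
\end{lemma}

\begin{proof}
Let $s=\lceil p/\lambda^2\rceil$, $r=\lceil p/s\rceil$ and $b=\lfloor Cp/s\rfloor\le C\lambda^2$. Fix $b$ disjoint blocks of $s$ items each. Choose the $k$ subsets independently, each as the union of a uniformly random set of $r$ blocks. Put $\mu=(1-\eps/2)\lambda$ and $t=(b-r)(1-e^{-\mu/r})$.

One subset avoids a given collection of at most $t$ blocks with probability at least $(1-t/(b-r))^r=e^{-\mu}$. The probability that some such collection meets all $k$ subsets is therefore at most
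\[
2^b\exp(-ke^{-\mu})\le\exp\bigl(\lambda^2e^{\eps\lambda/4}-e^{\eps\lambda/2-1}\bigr),
\]
which is less than $1$ for large $k$. So we may fix subsets for which any set meeting all of them has more than $t$ items.

It remains to bound $t$. If $s=1$, then $r=p$ and $b=Cp$, and concavity of $1-e^{-x}$ gives $t\ge(1-\eps/4)(1-\eps/2)Cp(1-e^{-\lambda/p})$. If $s\ge2$, then $r\ge\lambda^2/2$ and $b\ge C(r-1)$. Since $1-e^{-x}\ge x(1-x/2)$, for large $k$ we get
\[
t\ge\Bigl(1-\frac{2}{\lambda^2}-\frac\eps4\Bigr)\Bigl(1-\frac1\lambda\Bigr)C\mu\ge(1-\eps)C\lambda\ge(1-\eps)Cp(1-e^{-\lambda/p}).\qedhere
\]
\end{proof}

\subsection{Concentration Bounds}

Let $X$ be a sum of independent random variables $X_j\in[0,c_j]$. Hoeffding's inequality states that each of the events $X\ge\E X+t$ and $X\le\E X-t$ has probability at most $\exp(-2t^2/\sum_jc_j^2)$. The Chernoff bound states that if all $c_j\le1$ and $\E X\ge\mu$, then $\Pr[X\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$ for $\delta\in(0,1)$.

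We also need an estimate with the exact exponent. An agent who values just $p$ items misses all of them with probability $(1-q)^p$, and general utilities are not much worse.

\begin{lemma}\label{lem:tail}
Suppose that $u(\ell)\le1$ for all $\ell$ and $u(M)\ge p\ge1$. If $T$ is a $q$-random set with $0<q<1$, then $\Pr[u(T)<1]\le e(1+pq)(1-q)^{p-1}$.
\end{lemma}

\begin{proof}
Let $\theta=(1-q)/(1+pq)$. As $x\mapsto x^{u(\ell)}$ is concave, Jensen's inequality and independence give
\[
\E\,\theta^{u(T)}\le\prod_\ell(1-q+q\theta)^{u(\ell)}\le(1-q+q\theta)^p\le(1-q)^p(1+1/p)^p .
\]
If $u(T)<1$ then $\theta^{u(T)}>\theta$, so Markov's inequality finishes the proof.
\end{proof}

\subsection{Group Weights}

\begin{definition}\label{def:gamma}
A vector $x\in\R^M$ \emph{supports} a set of agents if there is a random multiset $Z$ with $\E Z\le x$ that always satisfies all of them. Let $\gamma_k$ be the infimum of the numbers $\gamma$ with the following property: for any finite $M$, any $k$ agents, and any $x$ that supports each of these agents on her own, $\gamma x$ supports the $k$ agents together.
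\end{definition}

In other words, $\gamma_k$ is the worst integrality gap of a covering program with $k$ rows after each row has been replaced by its own integer hull. Relaxations of this kind are studied by \citet{BDDMP16}.

\begin{lemma}\label{lem:gamma}
We have $1\le\gamma_k\le k$, and $\gamma_k=(1+o(1))\ln k$ as $k\to\infty$.
\end{lemma}

\begin{proof}
A single item of utility $1$ shows that $\gamma_k\ge1$. Adding up the agents' individual multisets shows that $\gamma_k\le k$. Now let $\lambda=1+\ln k$.

Suppose that $x$ supports each of $k$ agents. Capping utilities at $1$ does not change which multisets satisfy an agent, and afterwards we still have $u_a(x)\ge1$. Let $t=\lambda+\ln\lambda$, and let $Z$ have independent Poisson coordinates with means $tx_\ell$. Since $1-t^{-v}\ge v(1-1/t)$ for $v\in[0,1]$,
\[
\Pr[u_a(Z)<1]\le t\,\E\,t^{-u_a(Z)}=t\exp\Bigl(-t\sum_\ell x_\ell\bigl(1-t^{-u_a(\ell)}\bigr)\Bigr)\le te^{1-t}.
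\]
For each unsatisfied agent, add an independent sample of her own random multiset. This gives $\gamma_k\le t+kte^{1-t}\le\lambda+\ln\lambda+2$.

Conversely, fix $\eps\in(0,1/2)$, let $C=\lceil4/\eps\rceil$, and let $k$ be large. Take as utilities the indicators of the sets in Lemma~\ref{lem:cover}. The vector $\ind_M/p$ supports each agent, and its coordinates sum to $C$. Hence $\gamma_kC\ge(1-\eps)Cp(1-e^{-\lambda/p})$. Letting $p\to\infty$ yields $\gamma_k\ge(1-\eps)\lambda$.
\end{proof}

We call a sequence of tuples \emph{balanced} if $\beta$ is bounded, and \emph{unbalanced} if $\beta\to\infty$. Every sequence has a subsequence of one of these kinds, so it suffices to prove our asymptotic claims for both kinds. For balanced sequences, implied constants may depend on the bound on $\beta$.

For positive weights $w=(w_1,\dots,w_g)$, let $\Phi_w(p)=\sum_i(1-e^{-w_i/p})$. This function decreases strictly from $g$ to $0$, so it equals $1$ at a unique point $p(w)$. The weights $\lambda=(\lambda_i)$ and $\gamma=(\gamma_{n_i})$ give $p^*$ and $p^\gamma$.

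\begin{lemma}\label{lem:root}
Let $w$ be either $\lambda$ or $\gamma$.
\begin{enumerate}
\item[(a)] In the unbalanced case, $p(w)=(1+o(1))\lambda_1/\ln\beta$.
\item[(b)] In the balanced case, $p(w)=\Theta(S)\to\infty$. Moreover, for every $\eps\in(0,1)$ there is $\eta>0$ such that $\Phi_w((1+\eps)p(w))\le1-\eta$ and $\Phi_w((1-\eps)p(w))\ge1+\eta$.
\item[(c)] If \eqref{eq:few} holds, then $p^\gamma=(1+o(1))p^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gamma}, $w_i=\Theta(\lambda_i)$ with absolute constants.

(a) Here $\lambda_1\ge\beta\to\infty$, so $w_1\sim\lambda_1$. For fixed $\theta>0$ and $p=\theta\lambda_1/\ln\beta$, we have $S/p\to0$ and
\[
\Phi_w(p)-1=\Theta(S/p)-e^{-w_1/p}=\beta^{-1+o(1)}-\beta^{-1/\theta+o(1)} .
\]
This is eventually positive if $\theta<1$ and negative if $\theta>1$.

(b) We have $\ln n\le\sum_i\lambda_i=O(S)$, so $S\to\infty$. From $1-e^{-x}\le x$ we get $p(w)\le\sum_iw_i=O(S)$. At most one term of $\Phi_w(p(w))$ exceeds $1/2$, and every other term is at least $w_i/(2p(w))$. Any $g-1$ of the $\lambda_i$ sum to at least $S$, so $p(w)=\Omega(S)$.

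In particular, all ratios $w_i/p(w)$ lie in a fixed interval $(0,B]$. On this interval, $(1-e^{-x/(1+\eps)})/(1-e^{-x})$ is continuous and less than $1$, with limit $1/(1+\eps)$ at $0$. It is therefore at most $1-\eta$ for some $\eta>0$. The argument for $1-\eps$ is symmetric.

(c) By (a), we may assume that the sequence is balanced. Consider $\sum_i|\gamma_{n_i}-\lambda_i|$. Groups of size one contribute nothing. For any $\delta>0$ and a large enough constant $k$, groups of size more than $k$ contribute at most $\delta\sum_i\lambda_i$. The remaining groups contribute $o(S)$ by \eqref{eq:few}. So the sum is $o(S)$, and $\Phi_\gamma(p)-\Phi_\lambda(p)=o(1)$ whenever $p=\Theta(S)$. The claim now follows from (b).
\end{proof}

\section{Upper Bounds}

This section proves that $\pM\le(1+o(1))p^\gamma$. Each large group will receive a random set of items, and the few agents left unsatisfied will be served from a reserve. The small groups will jointly receive one more random set, which has to be divided with greater care.

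\subsection{Large Groups}

The use of a reserve follows \citet{Alon20} and \citet{MS24}. Lemma~\ref{lem:tail} allows us to do this for general utilities without losing a constant factor.

\begin{lemma}\label{lem:large}
Consider $h\ge1$ groups of $p$-normalized agents, where $p\ge2$. Place each item independently into at most one of the sets $T_0,\dots,T_h$, choosing $T_i$ with probability $q_i\in(0,1)$. Suppose that $q_0p\ge200h$ and
\begin{equation}\label{eq:large}
en_i(1+pq_i)(1-q_i)^{p-1}\le1\qquad(1\le i\le h).
\end{equation}
With probability at least $3/4$, all agents can be satisfied by giving $T_i$ to group $i$ and dividing $T_0$ suitably.
\end{lemma}

\begin{proof}
Let $U$ be the set of agents not satisfied by the set $T_i$ of their group. Lemma~\ref{lem:tail} gives $\E|U|\le h$, so $\Pr[|U|>10h]\le1/10$.

Take an agent $a$ in group $i$, and condition on a value of $T_i$ with $u_a(T_i)<1$. The other items lie in $T_0$ independently with probability at least $q_0$, so $u_a(T_0)$ has mean at least $q_0(p-1)\ge100h$. By the Chernoff bound, it is below $50h$ with probability at most $e^{-12h}$. Hence the probability that some $a\in U$ has $u_a(T_0)<50h$ is at most $he^{-12h}<1/10$.

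If neither bad event occurs, let the agents in $U$ take turns picking their favorite remaining item of $T_0$. Each of them gets utility at least $u_a(T_0)/|U|-1\ge1$.
\end{proof}

\begin{theorem}\label{thm:ub-unbal}
In the unbalanced case, $\pM\le(1+o(1))\lambda_1/\ln\beta$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$ and let $p=\lceil(1+\eps)\lambda_1/\ln\beta\rceil$. Then $p\to\infty$ and $S/p=\beta^{-1+o(1)}$. We apply Lemma~\ref{lem:large} to all groups, with
\[
q_0=400S/p,\qquad q_1=1-408S/p,\qquad q_i=8\lambda_i/p\quad(i\ge2).
\]
Since $g\le2S$, we have $q_0p\ge200g$. For $i\ge2$, the left side of \eqref{eq:large} is at most $(1+8\lambda_i)e^{-3\lambda_i}<1$. For $i=1$, it is at most $e^{\lambda_1}(1+p)e^{-(1+\eps-o(1))\lambda_1}$, which tends to $0$ because $p=o(\lambda_1)$.
\end{proof}

\subsection{Small Groups}

Fix an upper bound $k$ on the group sizes. By Definition~\ref{def:gamma}, group $i$ has a lottery over satisfying multisets that uses each item at rate about $\gamma_{n_i}/p$. Independent samples from these lotteries would often collide. We therefore turn each sample into a request that can be met in many ways.

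A \emph{request} of a group consists of a vector $y\in\R^M$ and a list of \emph{quotas} $(Q_j,r_j)$. Each quota asks for $r_j\in\mathbb{Z}_{\ge0}$ items from a nonempty set $Q_j\subseteq M$. The \emph{load} of the request is the vector
\begin{equation}\label{eq:load}
y+\sum_j\frac{r_j}{|Q_j|}\ind_{Q_j}.
\end{equation}
Let $\tau_a=\max\{u_a(\ell):y_\ell>0\}$, with $\tau_a=0$ if $y=0$. The request is \emph{safe} if, for every member $a$ of the group,
\begin{equation}\label{eq:safe}
\sum_jr_j\min_{\ell\in Q_j}u_a(\ell)+u_a(y)\ge1+(2k+1)\tau_a .
\end{equation}

\begin{lemma}\label{lem:request}
For every $k$ and $\delta>0$ there is $D$ such that the following holds whenever $p\ge D$ and $m\ge Dp$. Every group of $k'\le k$ agents who are $p$-normalized has a random safe request such that
\begin{enumerate}
\item[(i)] there are always at most $D$ quotas, each with $|Q_j|\ge p/D$;
\item[(ii)] the load on each item is always at most $D/p$;
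\item[(iii)] the expected load on each item is at most $(\gamma_{k'}+\delta)/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in(0,1/4)$ be small in terms of $k$ and $\delta$, and let $p\ge2/\xi$.

\emph{Step 1: making valuable items interchangeable.} Let $H_a$ consist of the $\lceil p/\xi\rceil$ items that agent $a$ values most, and let $H=\bigcup_aH_a$. Then $|H|\le2kp/\xi$. Each agent sorts all of $H$ in non-increasing order of her utility and cuts it into consecutive blocks of $s=\lfloor\xi p\rfloor$ items, the last of which may be shorter. She obtains at most $5k/\xi^2$ blocks. A \emph{cell} is a nonempty intersection of one block from each agent, so there are at most $d=(5k/\xi^2)^k$ cells. Call a cell \emph{thin} if it has fewer than $\xi p/d$ items, and let $Q_1,Q_2,\dots$ be the other cells. Define $v_a$ to equal $u_a$ outside $H$, to be $0$ on thin cells, and to take the constant value $\min_{\ell\in Q_j}u_a(\ell)$ on $Q_j$.

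We claim that there are at least $(1-2\xi)p$ disjoint bundles with $v_a$-utility at least $1$. Start with $p$ disjoint bundles that satisfy $a$, and discard those that meet her first block. In the others, replace each item of $H$ by the item $s$ positions earlier in her order. The bundles remain disjoint. Now discard those that meet a thin cell. At most $2\xi p$ bundles have been discarded in total. The cell of a replacement item lies in the block preceding that of the item it replaced. So in a surviving bundle, the $v_a$-utility of each new item is at least the $u_a$-utility of the old one, which proves the claim.

It follows that $\ind_M/((1-2\xi)p)$ supports each agent with respect to $v_a$. Hence there is a random multiset $Z$ such that $v_a(Z)\ge1$ for all members $a$, and
\[
\E Z_\ell\le\frac cp\quad\text{for all }\ell,\qquad\text{where } c=\frac{\gamma_{k'}+\xi}{1-2\xi}\le2k+1 .
\]

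\emph{Step 2: keeping only the counts.} Let $\rho=(Z(Q_j))_j$. The sum of its entries has mean at most $c|H|/p$. By Markov's inequality, this sum exceeds $L=2k(2k+1)/\xi^2$ with probability at most $\xi$. At most $F=(L+1)^d$ values of $\rho$ have sum at most $L$. Call such a value $r$ \emph{common} if $\Pr[\rho=r]\ge\xi/F$. Then $\rho$ is common with probability at least $1-2\xi$. We sample $\rho$ and form the request as follows.
\begin{itemize}
\item If $\rho$ takes a common value $r$, use the quotas $(Q_j,r_j)$, together with a quota $(H_a,2k+1)$ for each member $a$. Let $y_\ell=\E[Z_\ell\mid\rho=r]$ for $\ell\notin H$, and $y_\ell=0$ for $\ell\in H$.
\item Otherwise, use no quotas and let $y=\frac{2k+2}{p}\ind_M$.
\end{itemize}

In the first case, the cell quotas and $y$ contribute exactly $\E[v_a(Z)\mid\rho=r]\ge1$ to the left side of \eqref{eq:safe}. The quota on $H_a$ contributes at least $(2k+1)\tau_a$, because $y$ vanishes on $H_a$. In the second case, $u_a(y)\ge2k+2$ and $\tau_a\le1$. So the request is always safe.

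For a common $r$, we have $r_j\le L$, $|Q_j|\ge\xi p/d$ and $y_\ell\le cF/(\xi p)$. Thus (i) and (ii) hold for some $D$ depending only on $k$ and $\xi$. Finally, $y$ and the cell quotas of the first case have disjoint supports, and contribute at most $c/p$ to the expected load on an item. The total expected load on an item is therefore at most
\[
\frac{c+k(2k+1)\xi+2\xi(2k+2)}{p},
\]
which gives (iii) for small enough $\xi$.
\end{proof}

The next lemma rounds a fractional assignment while meeting all quotas exactly.

\begin{lemma}\label{lem:round}
Let $f^1,\dots,f^t\in\R^M$ have sum at most $\ind_M$. Suppose that each index $j$ is either a \emph{counting index}, for which $f^j(M)$ is an integer, or a \emph{utility index}, which comes with at most $k$ utility functions. Then there are disjoint sets $A_j\subseteq\{\ell:f^j_\ell>0\}$ such that $|A_j|=f^j(M)$ for every counting index, and
\[
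u(A_j)\ge u(f^j)-2k\max\{u(\ell):f^j_\ell>0\}
\]
for every utility index $j$ and each of its functions $u$. (An empty maximum is $0$.)
\end{lemma}

\begin{proof}
Call an entry $f^j_\ell$ \emph{floating} if it lies in $(0,1)$. As long as the number $N$ of floating entries is positive, we perturb them while preserving
\begin{itemize}
\item the sum $\sum_jf^j_\ell$, for each item at which this sum equals $1$;
\item the sum $f^j(M)$ for each counting index, and the values $u(f^j)$ for each utility index with more than $2k$ floating entries.
\end{itemize}
Ignore the equations that contain no floating entry. An integer sum cannot contain exactly one floating entry, so each of the two families has at most $N/2$ equations. If both have exactly $N/2$, then every floating entry appears in an item equation and belongs to a counting index. In that case the two families have the same sum and are linearly dependent. Thus the rank is always less than $N$, and a nonzero perturbation exists.

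Follow this perturbation until another entry becomes integral or another item sum reaches $1$. After finitely many steps all entries are integral, and they define the sets $A_j$. For a utility index, $u(f^j)$ changes only after at most $2k$ of its entries remain floating, which gives the stated bound.
\end{proof}

\begin{theorem}\label{thm:small}
For every $k$ and $\eta>0$, the following holds for all sufficiently large $p$. Consider groups of $p$-normalized agents with sizes $n_i\le k$, and let $R$ be a $q$-random set, where $\eta+\sum_i\gamma_{n_i}/p\le q\le1$. With probability at least $3/4$, the set $R$ can be divided among these groups so that every agent is satisfied.
\end{theorem}

\begin{proof}
There are at most $p$ groups. Let $\delta=\eta/4$, and take $D$ from Lemma~\ref{lem:request}. By adding worthless items, we may assume that $m\ge Dp$. Draw the requests of the groups independently of each other and of $R$. The total load on each item has mean at most $q-3\delta$. Let $O$ be the set of items whose total load exceeds $q-\delta$, and let $R'=R\setminus O$.

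Condition on the request of one group. For large $p$, its load on each item is at most $\delta$. Hoeffding's inequality applied to the other groups gives $\Pr[\ell\in O]\le e^{-2\delta^2p/D^2}$ for every $\ell$.

The \emph{test vectors} of this request are the indicators of its quota sets, and the vectors $(y_\ell u_a(\ell))_{\ell\in M}$ for the members $a$ with $u_a(y)>\tau_a$. By (i) and (ii), every test vector $w$ has $\max_\ell w_\ell\le Dw(M)/p$, and so $\sum_\ell w_\ell^2\le Dw(M)^2/p$. The inequalities of Hoeffding and Markov now yield
\[
\Pr\bigl[w(R)<(q-\tfrac\delta2)w(M)\bigr]\le e^{-\delta^2p/(2D)},\qquad
\Pr\bigl[w(O)>\tfrac\delta2w(M)\bigr]\le\tfrac2\delta e^{-2\delta^2p/D^2}.
\]
Each request has at most $D+k$ test vectors. By a union bound over the groups, for large $p$ it holds with probability at least $3/4$ that
\begin{equation}\label{eq:test}
w(R')\ge(q-\delta)w(M)\quad\text{for all test vectors of all groups.}
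\end{equation}

Assume \eqref{eq:test}. For every group, restrict each summand in \eqref{eq:load} to $R'$ and divide it by $q-\delta$. The resulting vectors sum to at most $\ind_{R'}$. The vector of a quota $(Q_j,r_j)$ now has total mass at least $r_j$; scale it down to mass exactly $r_j$ and give it a counting index. The vector $y'$ obtained from $y$ gets a utility index, with the utility functions of the group. Note that $u_a(y')\ge u_a(y)-\tau_a$: this follows from \eqref{eq:test} if $u_a(y)>\tau_a$, and is trivial otherwise.

Apply Lemma~\ref{lem:round}, and give each group all sets arising from its request. Agent $a$ receives utility at least $\sum_jr_j\min_{\ell\in Q_j}u_a(\ell)+u_a(y)-(2k+1)\tau_a$, which is at least $1$ by \eqref{eq:safe}.
\end{proof}

We can now serve the large and the small groups together.

\begin{theorem}\label{thm:ub-bal}
In the balanced case, $\pM\le(1+o(1))p^\gamma$.
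\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$, and let
\[
p=\lceil(1+\eps)^2p^\gamma\rceil,\qquad q_i=1-\exp\Bigl(-\frac{\gamma_{n_i}}{(1+\eps)p^\gamma}\Bigr)\quad(1\le i\le g).
\]
By Lemma~\ref{lem:root}(b), $p=\Theta(S)\to\infty$ and $\sum_{i\ge1}q_i\le1-\eta$ for a constant $\eta>0$. Let $q_0=\eta/2$. Call a group \emph{large} if its size exceeds a constant $k$, to be chosen shortly, and \emph{small} otherwise. Place each item independently into $T_i$ with probability $q_i$, where $i$ is $0$ or the index of a large group, and into $R$ with the remaining probability $q$.

For large $n$, the left side of \eqref{eq:large} is at most $en_i(1+3\gamma_{n_i})e^{-(1+\eps/2)\gamma_{n_i}}$. By Lemma~\ref{lem:gamma}, this is at most $1$ for all $n_i>k$ if $k$ is large enough. The number $h$ of large groups is $O(S/\ln k)$, so a large enough $k$ also ensures that $q_0p\ge200h$. Thus Lemma~\ref{lem:large} applies to the large groups, if there are any.

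For the small groups, $\gamma_{n_i}/p^\gamma\to0$ uniformly, so $q_i\ge\gamma_{n_i}/p$ for large $n$. Hence $q\ge\eta/2+\sum_{i\text{ small}}\gamma_{n_i}/p$, and Theorem~\ref{thm:small} applies to $R$. With probability at least $1/2$ both conclusions hold, and then all agents can be satisfied.
\end{proof}

\section{Lower Bounds}

As in \citet{MS24}, we make the groups require more items than are available. Our first two instances have $Cp$ items, and use two types of groups.
\begin{itemize}
\item In a \emph{uniform} group, all agents value every item at $1$. Their $1$-out-of-$p$ MMS is $C$, so the group needs $C$ items.
\item In a \emph{covering} group, the utilities are the indicators of the sets in Lemma~\ref{lem:cover}. All shares are positive, so the bundle of the group must meet all of these sets.
\end{itemize}
We begin with the unbalanced case, in which we make no assumption on $g$.

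\begin{theorem}\label{thm:lb-unbal}
In the unbalanced case, $\pM\ge(1-o(1))\lambda_1/\ln\beta$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$, and let $p=\lfloor(1-\eps)\lambda_1/\ln\beta\rfloor$ and $C=\lceil\beta^{1+\eps}\rceil$. For large $n$, we have $S\le p\le\lambda_1$ and
\[
\binom{Cp}{p}\le(eC)^p\le e^{(1-\eps^2+o(1))\lambda_1}\le n_1 .
\]
So for every set of $p$ items, the first group can contain an agent who values these items at $1$ and all others at $0$. If these agents get their shares, then the other groups receive fewer than $p$ items in total.

Let $i\ge2$. If $\lambda_i\ge16\ln C$, then Lemma~\ref{lem:cover} applies with parameter $1/4$, because $C\to\infty$. We make group $i$ a covering group. As $\lambda_i\le p$, it needs at least $\frac34Cp(1-e^{-\lambda_i/p})\ge C\lambda_i/4$ items. If $\lambda_i<16\ln C$, we make the group uniform, and it needs $C\ge C\lambda_i/(16\ln C)$ items. For large $\beta$, both quantities are at least $\beta\lambda_i$. Groups $2,\dots,g$ therefore need at least $\beta S=\lambda_1\ge p$ items, and so $\pM>p$.
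\end{proof}

\begin{theorem}\label{thm:lb-bal}
In the balanced case, \eqref{eq:few} implies that $\pM\ge(1-o(1))p^*$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$ and let $p=\lfloor(1-\eps)p^*\rfloor$. By Lemma~\ref{lem:root}(b), $\Phi_\lambda(p)\ge1+\eta$ for a constant $\eta>0$. Choose $\delta\in(0,1/2)$ with $(1-\delta)(1+\eta)>1$, and let $C=\lceil4/\delta\rceil$. There is a constant $k$ such that Lemma~\ref{lem:cover}, with parameter $\delta$, applies to all group sizes above $k$. Make these groups covering groups, and make the others uniform.

If $n_i>k$, then group $i$ needs at least $(1-\delta)Cp(1-e^{-\lambda_i/p})$ items. The same holds if $n_i=1$, since $C\ge Cp(1-e^{-1/p})$. By \eqref{eq:few}, the groups with $2\le n_i\le k$ contribute $o(1)$ to $\Phi_\lambda(p)$. The total need is thus at least $(1-\delta)(1+\eta-o(1))Cp$, which exceeds $Cp$ for large $n$. Hence $\pM>p$.
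\end{proof}

For groups of a fixed size, we take many copies of an instance that nearly attains $\gamma_k$.

\begin{theorem}\label{thm:lb-equal}
If all groups have the same fixed size $k$ and $g\to\infty$, then $\pM\ge(1-o(1))\gamma_kg$.
\end{theorem}

\begin{proof}
Fix $0<c<\gamma_k$. There are $k$ agents and a vector $x$ that supports each agent $a$, say through $Z_a$, such that $cx$ does not support them together. Create $\lfloor cgx_\ell\rfloor$ copies of each item $\ell$, and let every group consist of copies of these $k$ agents.

For each possible value $z$ of $Z_a$, agent $a$ can form $\lfloor cg\Pr[Z_a=z]\rfloor$ bundles with composition $z$. Since $\E Z_a\le x$, all of these bundles can be taken to be disjoint. By dominated convergence, their number is $(1-o(1))cg$. So for some $p=(1-o(1))cg$, every agent's $1$-out-of-$p$ MMS is at least $1$.

If an allocation satisfied everyone, then the bundle of a uniformly random group would be a multiset that satisfies all $k$ agents and has mean at most $cx$. This contradicts the choice of $x$, so $\pM>p$.
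\end{proof}

The theorems in the introduction follow by putting the cases together.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In the unbalanced case, use Theorems~\ref{thm:ub-unbal} and~\ref{thm:lb-unbal} with Lemma~\ref{lem:root}(a). Here $g\le2S=o(p^*)$, so \eqref{eq:few} is automatic. In the balanced case, use Theorems~\ref{thm:ub-bal} and~\ref{thm:lb-bal} with Lemma~\ref{lem:root}(c). Here $p^*=\Theta(\sum_i\lambda_i)\to\infty$, so $g=o(p^*)$ if $g$ is bounded or the geometric mean of the sizes tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The upper bound follows from Theorems~\ref{thm:ub-unbal} and~\ref{thm:ub-bal} and Lemma~\ref{lem:root}(a). For equal sizes, solving $g(1-e^{-\gamma_k/p})=1$ gives the stated value of $p^\gamma$. By passing to a subsequence, we may assume that $k\to\infty$ or that $k$ is fixed. If $k\to\infty$, apply Theorem~\ref{thm:sharp} and Lemma~\ref{lem:root}(c). If $k$ is fixed, then $p^\gamma\sim\gamma_kg$, and we apply Theorem~\ref{thm:lb-equal}.
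\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If the theorem were false, the ratio of its two sides would tend to $0$ or $\infty$ along a balanced or an unbalanced sequence with $n\to\infty$. Theorem~\ref{thm:sharp} rules out an unbalanced sequence. For a balanced one, we must show that $\pM=\Theta(S)$, and Theorem~\ref{thm:ub-bal} gives the upper bound. The first part of Theorem~1.2 of \citet{MS24} states that $\pM=\Omega(\sum_i\log(n_i+1))$ whenever $\log(n_1+1)\le1000\sum_{i\ge2}\log(n_i+1)$. Removing agents cannot increase $\pM$, so $\pM\ge\pM(n_2,n_2,n_3,\dots,n_g)=\Omega(S)$.
\end{proof}

\section{Couples and Triples}

We close with two results on the smallest nontrivial groups. The choice number for $g$ parts of size two is $g$ \citep{ERT79}, and for $g$ parts of size three it is $\lceil(4g-1)/3\rceil$ \citep{Kie00}. General utilities lead to strictly larger constants.

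\begin{theorem}\label{thm:23}
We have $\gamma_2\ge3/2$ and $\gamma_3\ge11/6$.
\end{theorem}

\begin{proof}
Let $k\in\{2,3\}$ and $\sigma=1+\dots+1/k$. Take $k$ items and $k$ agents whose utility vectors are the cyclic shifts of $(1,\dots,1/k)$. With probability $1/(j\sigma)$, let an agent take $j$ copies of the item that she values at $1/j$. This shows that $\ind_M/\sigma$ supports each agent.

A multiset satisfying all agents has at least $k$ elements. This is clear for $k=2$. For $k=3$, two copies of one item give some agent utility $2/3$, and two distinct items give some agent utility $5/6$. Hence $\gamma_k\cdot k/\sigma\ge k$.
\end{proof}

By Theorem~\ref{thm:gamma}, the only size-dependent weights $w$ that could satisfy $\pM\sim p(w)$ for all sequences are $w_i=\gamma_{n_i}$. The next result shows that these weights fail too.

\begin{theorem}\label{thm:mixed}
Consider one group of size $\lceil e^{6700h}\rceil$ and $h$ groups of size two. For large $h$, we have $\pM\le1000h$, whereas $p^*\ge1020h$ and $p^\gamma\ge1020h$.
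\end{theorem}

\begin{proof}
Under both $\lambda$ and $\gamma$, a couple has weight at least $3/2$ and the first group has weight $(6700+o(1))h$. Therefore
\[
\Phi_w(1020h)-1\ge\frac1{680}-e^{-6700/1020}-o(1).
\]
This is positive for large $h$, since $\ln680<6.53<6700/1020$.

Now let all agents be $1000h$-normalized. The $2h$ agents in couples take turns picking their favorite remaining item, for four rounds. The set $M'$ of unpicked items is worth at least $992h$ to every agent. Let $R$ be a $\frac1{900}$-random subset of $M'$, and give $M'\setminus R$ to the first group. By Lemma~\ref{lem:tail}, some member of this group is unsatisfied with probability at most $en_1(1+992h)900^{1-992h}$. This tends to $0$, because $992\ln900>6740$. By the Chernoff bound, with probability tending to $1$, every agent in a couple has $u_a(R)\ge h$.

Fix an outcome in which the first group is satisfied and these inequalities hold. Apply Lemma~\ref{lem:round} with $k=2$, giving each couple the vector $\ind_R/h$. Agent $a$ obtains utility at least $1-4\max_{\ell\in R}u_a(\ell)$ from $R$. Each of her four picks is worth at least this maximum, so she is satisfied.
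\end{proof}

\section{Conclusion}

We have found the order of the best ordinal MMS guarantee for all group sizes. We have also found its leading constant when groups of bounded size at least two are few, and expressed it through the single-group quantity $\gamma_k$ when all groups have size $k$.

Two questions stand out. The first is to compute $\gamma_k$ for small $k$. We conjecture that $\gamma_2=3/2$, which by Theorem~\ref{thm:gamma} would mean that $\pM\sim3g/2$ for $g$ couples. The second is to find the leading constant when many small groups coexist with groups of other sizes. Theorem~\ref{thm:mixed} shows that the contribution of a group then depends on the other groups present, so the answer must take a different form.

\end{document}
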